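\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\pt}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Curvature of higher direct images: a short proof]
{A short proof of the curvature formula for higher direct image sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a family of Hermite-Einstein bundles on a compact K\"ahler manifold,
Geiger and Schumacher computed the curvature of the $L_2$ metric on the
higher direct image sheaves. We give a short proof of their formula. It
needs neither special Dolbeault representatives nor the Kodaira-Spencer
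theorem on families of elliptic operators, and it obtains all three Green
operator terms from one commutator identity. The bundles need not be simple.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,g)$ be a compact K\"ahler manifold of dimension $n$, let $S$ be a
complex manifold, and let $(F,h)\to X\times S$ be a holomorphic hermitian
vector bundle with restrictions $(F_s,h_s)$ to the fibers of
$p:X\times S\to S$. Fix $q$. By Grauert's theorems \cite{BS76}, the number
$\dim H^q(X,\cO(F_s))$ is locally constant off a nowhere dense analytic set,
and where it is locally constant, $R^qp_*\cO(F)$ is a vector bundle whose
fibers are identified with $H^q(X,\cO(F_s))$ by restriction. As in
\cite{GS15} we work over this open set, which we again call $S$. The $L_2$
product $\langle\ ,\ \rangle$ of harmonic representatives is a metric on
this bundle. If $D$ is its Chern connection and $\xi_1,\dots,\xi_N$ are the
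harmonic representatives of a holomorphic frame, its curvature tensor is
\[
R_{\rho\ol\sigma k\ol l}=\langle[D_k,D_{\ol l}]\xi_\rho,\xi_\sigma\rangle .
\]

We use coordinates $z^\alpha$ on $X$ and $s^k$ on $S$, and the summation
convention. The Chern connection $\nabla$ of $(F,h)$ has curvature
components $\Omega_{A\ol B}=[\nabla_A,\nabla_{\ol B}]$, where $A,B$ run
through both kinds of indices. The Kodaira-Spencer forms $\rho_k$ and the
endomorphisms $\rho_{k\ol l}$ are
\[
\rho_k=-\Omega_{k\ol\beta}\,dz^{\ol\beta},\qquad
\rho_{k\ol l}=\Omega_{k\ol l}.
\]
We write $\rho_k\cup$ for exterior multiplication by $\rho_k$ on
$F_s$-valued forms, $\rho_k^*\cap$ for its adjoint, and
\begin{equation}\label{eq:bracket}
\sqrt{-1}\Lambda_g[\rho_k,\rho_l^*]
:=g^{\ol\beta\alpha}[\Omega_{k\ol\beta},\Omega_{\alpha\ol l}].
\end{equation}
This is the meaning of the symbol in \cite{GS15}; see the proof of Lemma~5
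there.\footnote{We take the coordinate expression as the definition in order
to fix the sign. With the graded bracket and
$\sqrt{-1}\Lambda_g(dz^\alpha\wedge dz^{\ol\beta})=g^{\ol\beta\alpha}$, the
second entry on the left is to be read as $\Omega_{\alpha\ol l}\,dz^\alpha$,
which is minus the conjugate transpose of $\rho_l$.}
The harmonic projection and the Green operator of $F_s$, or of $\End(F_s)$,
are denoted by $H$ and $G$.

\begin{theorem}[Geiger-Schumacher]\label{thm:main}
If every $h_s$ is a Hermite-Einstein metric, then the $L_2$ metric on
$R^qp_*\cO(F)$ has curvature
\begin{align*}
R_{\rho\ol\sigma k\ol l}
&=\langle G(\rho_l^*\cap\xi_\rho),\rho_k^*\cap\xi_\sigma\rangle
+\big\langle G\big(\sqrt{-1}\Lambda_g[\rho_k,\rho_l^*]\big)\xi_\rho,
\xi_\sigma\big\rangle\\
&\quad-\langle G(\rho_k\cup\xi_\rho),\rho_l\cup\xi_\sigma\rangle
+\langle H(\rho_{k\ol l})\,\xi_\rho,\xi_\sigma\rangle .
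\end{align*}
The first term is zero when $q=0$, and the third is zero when $q=n$.
\end{theorem}

This is \cite[Theorem~1]{GS15}, where the $F_s$ are also assumed to be
simple. Simplicity only serves to make $H(\rho_{k\ol l})$ a scalar; we return
to this at the end of Section~\ref{sec:curv}.

The case $q=0$ is due to To and Weng \cite{TW98}, and the case of the
Weil-Petersson metric to Schumacher and Toma \cite{ST92}. The proof in
\cite{GS15} first constructs representatives that are both $\db$-closed on
$X\times S$ and harmonic on all fibers. This rests on the theorem of Kodaira
and Spencer \cite{KS60} that $H$ and $G$ depend smoothly on $s$. The metric
is then differentiated in a normal frame, and the $ds^{\ol l}$-components of
the representatives are carried through the computation until they can be
eliminated. Hu and Huang \cite{HH20} extended the formula to Higgs bundles.
Choi and Schumacher \cite[Section~12]{CS24} recovered it from a formula for
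arbitrary K\"ahler fibrations, computed with Lie derivatives.

Our proof is organized around the operator $Q=\db+\db^*$ on the fibers. Every
smooth family $\xi$ of harmonic forms satisfies
\[
Q\nabla_k\xi=\rho_k\cup\xi,\qquad Q\nabla_{\ol l}\,\xi=\rho_l^*\cap\xi .
\]
Since $1-H=QGQ$, this gives the first and third terms at once. The second
term comes from the same identity for the family $\xi=\rho_k$ with values in
$\End(F)$. The preparatory work is done by the basis of harmonic forms
\emph{dual} to a holomorphic frame. It solves an invertible linear equation
written down from arbitrary Dolbeault representatives, so it is smooth, and
it identifies the Chern connection in one line. Thus no representative is
corrected, no normal frame is chosen, and the Kodaira-Spencer theorem is not
invoked. The Green operator is applied on one fiber at a time and is never
differentiated.

Several ingredients are known. The description of the Chern connection by
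harmonic projection goes back to \cite{BGS88,BK92}. The Gauss equation was
used for direct images by Berndtsson \cite{Be09} and Varolin \cite{Va22}. The
closest argument for higher direct images is that of Wang
\cite[Sections~2.1 and~3]{Wa16}, who combines these two ideas, relying on the
Kodaira-Spencer theorem. Evaluating the Gauss equation through the Green
operator of a Dirac operator is the standard device for index bundles and
the Nahm transform \cite{It89,BvB89}. Making a Fredholm operator invertible
by a perturbation of finite rank is equally standard. What this note adds is
the use of the dual basis and the reduction of all three terms to one
identity. We assume no result from these papers. Besides Grauert's theorems,
which are needed to state Theorem~\ref{thm:main}, and the Dolbeault
isomorphism, the only analysis we use is elliptic theory on a single compact
manifold.

\section{The $L_2$ metric and its connection}\label{sec:metric}

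In this section $h$ is an arbitrary hermitian metric. The operators $\db$,
$\db^*$, $Q=\db+\db^*$ and $\Box=Q^2$ always act along the fibers. We use the
Hodge theorem on each fiber in the following form \cite[Chapter~IV]{We80}.
Between Sobolev spaces, $\Box:W^{j+2}\to W^j$ is Fredholm of index zero. Its
kernel consists of the smooth forms annihilated by $\db$ and $\db^*$. If
$\db u=0$, then $u-Hu$ is $\db$-exact. Finally, $G$ commutes with $Q$, and
\begin{equation}\label{eq:hodge}
1-H=G\Box=QGQ .
\end{equation}

All statements are local in $S$, so we take $S$ to be a small polydisc. Let
$\cA^j$ be the space of smooth $F$-valued $(0,j)$-forms on $X\times S$ that
contain no $ds^{\ol l}$, that is, of smooth families of forms on the fibers.
Such a form is a \emph{harmonic family} if it is harmonic on each fiber. The
letters $a,b$ stand for base indices, barred or not, with $\ol{\ol k}=k$. We
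let $\nabla_a$ act on $\cA^j$ coefficientwise. As $g$ does not depend on $s$,
\begin{equation}\label{eq:leibniz}
\pt_a\langle u,v\rangle
=\langle\nabla_au,v\rangle+\langle u,\nabla_{\ol a}v\rangle .
\end{equation}
Put $B_ku=\rho_k\cup u$ and $B_{\ol k}u=\rho_k^*\cap u$. The first lemma
needs no assumption on the dimensions of cohomology groups.

\begin{lemma}\label{le:key}
A harmonic family $\xi$ of any degree satisfies $\db^*\nabla_k\xi=0$ and
\begin{equation}\label{eq:key}
Q\nabla_a\xi=B_a\xi .
\end{equation}
\end{lemma}

\begin{proof}
Since $\db=dz^{\ol\beta}\wedge\nabla_{\ol\beta}$ and the curvature has type
$(1,1)$,
\[
[\db,\nabla_k]=B_k,\qquad[\db,\nabla_{\ol k}]=0 .
\]
Differentiating $\langle\db u,v\rangle=\langle u,\db^*v\rangle$ by
\eqref{eq:leibniz} gives
$\langle[\db,\nabla_a]u,v\rangle=\langle u,[\db^*,\nabla_{\ol a}]v\rangle$.
Hence
\[
[\db^*,\nabla_{\ol k}]=B_{\ol k},\qquad[\db^*,\nabla_k]=0 .
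\]
Now apply these four commutators to $\xi$.
\end{proof}

Take a holomorphic frame of $R^qp_*\cO(F)$ and represent its members by any
Dolbeault cocycles
\[
u_\rho+ds^{\ol l}\wedge v_{\rho l}+\cdots,\qquad
u_\rho\in\cA^q,\quad v_{\rho l}\in\cA^{q-1},
\]
on $X\times S$. The omitted terms have degree at least two in the
$ds^{\ol l}$, and $\cA^{-1}=0$. In degrees zero and one, the cocycle
condition reads
\begin{equation}\label{eq:cocycle}
\db u_\rho=0,\qquad\nabla_{\ol l}\,u_\rho=\db v_{\rho l}.
\end{equation}
On each fiber the forms $\xi_\rho=Hu_\rho$ are a basis of the harmonic
$(0,q)$-forms. Let $e_1,\dots,e_N$ be the dual basis of the same space:
\begin{equation}\label{eq:dual}
\langle\xi_\rho,e_\sigma\rangle=\langle u_\rho,e_\sigma\rangle
=\delta_{\rho\sigma}.
\end{equation}

\begin{lemma}\label{le:smooth}
The $e_\sigma$ belong to $\cA^q$, and $H$ maps $\cA^q$ to itself.
\end{lemma}

\begin{proof}
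On each fiber set $Lv=\Box v+\sum_\rho\langle v,u_\rho\rangle u_\rho$. Then
$Le_\sigma=u_\sigma$ by \eqref{eq:dual}. Since
\[
\langle Lv,v\rangle=\|Qv\|^2+\sum_\rho|\langle v,u_\rho\rangle|^2 ,
\]
an element of the kernel of $L$ is harmonic and orthogonal to all $\xi_\rho$,
hence zero. As $L-\Box$ has finite rank, $L:W^{j+2}\to W^j$ has index zero,
so it is invertible for every $j\ge0$.

Identify the $F_s$ as smooth bundles by parallel transport along the rays of
the polydisc. Then $L$ is a smooth function of $s$ with values in the
invertible operators between two fixed Banach spaces, and so is $L^{-1}$.
Thus $e_\sigma=L^{-1}u_\sigma$ is smooth in $s$ with values in every $W^j$,
and $e_\sigma\in\cA^q$ by Sobolev's lemma. Orthonormalizing the $e_\sigma$
shows that $H$ preserves $\cA^q$.
\end{proof}

In particular $\xi_\rho\in\cA^q$. So the $L_2$ metric is smooth, and the
smooth sections of the direct image are the harmonic families of degree $q$.

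\begin{lemma}\label{le:chern}
The Chern connection of the $L_2$ metric is $D_a=H\nabla_a$.
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz}, $H\nabla$ is a metric connection. It remains to show
that $H\nabla_{\ol l}\,\xi_\rho=0$. By Lemma~\ref{le:key} the form
$\nabla_le_\sigma$ is $\db^*$-closed, hence orthogonal to the $\db$-exact
form $u_\rho-\xi_\rho$. Differentiating \eqref{eq:dual} and using
\eqref{eq:cocycle}, we get
\[
\langle\nabla_{\ol l}\,\xi_\rho,e_\sigma\rangle
=-\langle\xi_\rho,\nabla_le_\sigma\rangle
=-\langle u_\rho,\nabla_le_\sigma\rangle
=\langle\db v_{\rho l},e_\sigma\rangle=0 .\qedhere
\]
\end{proof}

\section{Computation of the curvature}\label{sec:curv}

\begin{proposition}\label{pr:general}
For any hermitian metric $h$ and harmonic families $\xi,\eta\in\cA^q$,
\[
\langle[D_k,D_{\ol l}]\xi,\eta\rangle
=\langle\rho_{k\ol l}\,\xi,\eta\rangle
+\langle GB_{\ol l}\,\xi,B_{\ol k}\,\eta\rangle
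-\langle GB_k\xi,B_l\eta\rangle .
\]
\end{proposition}

\begin{proof}
The family $w=(1-H)\nabla_b\xi\in\cA^q$ is orthogonal to $\eta$ on every
fiber, so
$\langle\nabla_aw,\eta\rangle=-\langle w,\nabla_{\ol a}\eta\rangle$. On each
fiber $w=QGB_b\xi$, by \eqref{eq:hodge} and \eqref{eq:key}. Since
$D_b\xi=\nabla_b\xi-w$ and $Q$ is self-adjoint, \eqref{eq:key} for $\eta$
gives
\begin{align*}
\langle D_aD_b\xi,\eta\rangle
&=\langle\nabla_a\nabla_b\xi,\eta\rangle
+\langle QGB_b\xi,\nabla_{\ol a}\eta\rangle\\
&=\langle\nabla_a\nabla_b\xi,\eta\rangle
+\langle GB_b\xi,B_{\ol a}\eta\rangle .
\end{align*}
Subtract the case $(a,b)=(\ol l,k)$ from the case $(a,b)=(k,\ol l)$.
\end{proof}

The K\"ahler and Hermite-Einstein conditions enter only in the next lemma,
whose statement is \cite[Lemma~5]{GS15}. Its first step, the harmonicity of
$\rho_k$, is known from \cite{Ov92,ST92}.

\begin{lemma}\label{le:HE}
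If every $h_s$ is Hermite-Einstein, then
$\Box\rho_{k\ol l}=\sqrt{-1}\Lambda_g[\rho_k,\rho_l^*]$.
\end{lemma}

\begin{proof}
We have $g^{\ol\beta\alpha}\Omega_{\alpha\ol\beta}=\lambda\,\mathrm{id}$,
where $\lambda$ is a fixed multiple of the slope of $F_s$ and therefore
independent of $s$. The Bianchi identity says that
$\nabla_{\ol C}\Omega_{A\ol B}$ is symmetric in $B,C$ and that
$\nabla_C\Omega_{A\ol B}$ is symmetric in $A,C$. The first symmetry gives
$\db\rho_k=0$ and $\db\rho_{k\ol l}=-\nabla_{\ol l}\,\rho_k$. Since $g$ is
K\"ahler, the second gives
\[
\db^*\rho_k=g^{\ol\beta\alpha}\nabla_\alpha\Omega_{k\ol\beta}
=\nabla_k(\lambda\,\mathrm{id})=0 .
\]
So $\rho_k$ is a harmonic family with values in $\End(F)$. The curvature of
this bundle is $\ad\Omega=[\Omega,\,\cdot\,]$, and the adjoint of
$\ad\Omega_{l\ol\alpha}$ is $\ad\Omega_{\alpha\ol l}$. Applying
\eqref{eq:key} to $\rho_k$, we find
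\[
\Box\rho_{k\ol l}=-Q\nabla_{\ol l}\,\rho_k=-(\ad\rho_l)^*\cap\rho_k
=-g^{\ol\beta\alpha}[\Omega_{\alpha\ol l},\Omega_{k\ol\beta}],
\]
which is \eqref{eq:bracket}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:hodge} and Lemma~\ref{le:HE}, on each fiber
\[
\rho_{k\ol l}=H(\rho_{k\ol l})
+G\big(\sqrt{-1}\Lambda_g[\rho_k,\rho_l^*]\big).
\]
Insert this in Proposition~\ref{pr:general} with $\xi=\xi_\rho$ and
$\eta=\xi_\sigma$. The last assertion holds because $X$ carries no nonzero
forms of type $(0,-1)$ or $(0,n+1)$.
\end{proof}

We close with the role of simplicity. If $F_s$ is simple, the holomorphic
endomorphism $H(\rho_{k\ol l})$ is a multiple of the identity. The bundles
$\End(F_s)$ are Hermite-Einstein, but they are not simple when $F$ has rank
greater than one. Theorem~\ref{thm:main} as proved here applies to them
directly, with $\ad\rho_{k\ol l}$ in place of $\rho_{k\ol l}$. The map $\ad$
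is parallel and annihilates scalars. For simple $F_s$ we therefore have
$\ad\rho_{k\ol l}=\Box\ad(G\rho_{k\ol l})$, which has no harmonic part. Hence
the fourth term is absent for $R^qp_*\cO(\End F)$, as stated in \cite{GS15}.
For $q=1$ this is the case that governs the Weil-Petersson metric
\cite{ST92}.

\begin{thebibliography}{BGS88}

\bibitem[Be09]{Be09} {\scshape B.~Berndtsson}: {\em Curvature of vector
bundles associated to holomorphic fibrations}, Ann.\ of Math.\ 169, 531--560
(2009).

\bibitem[BGS88]{BGS88} {\scshape J.-M.~Bismut, H.~Gillet, C.~Soul\'e}:
{\em Analytic torsion and holomorphic determinant bundles, II, III}, Comm.\
Math.\ Phys.\ 115, 79--126 and 301--351 (1988).

\bibitem[BK92]{BK92} {\scshape J.-M.~Bismut, K.~K\"ohler}: {\em Higher
analytic torsion forms for direct images and anomaly formulas}, J.\
Algebraic Geom.\ 1, 647--684 (1992).

\bibitem[BS76]{BS76} {\scshape C.~B\u{a}nic\u{a},
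O.~St\u{a}n\u{a}\c{s}il\u{a}}: {\em Algebraic Methods in the Global Theory of
Complex Spaces}, Wiley (1976).

\bibitem[BvB89]{BvB89} {\scshape P.~J.~Braam, P.~van Baal}: {\em Nahm's
transformation for instantons}, Comm.\ Math.\ Phys.\ 122, 267--280 (1989).

\bibitem[CS24]{CS24} {\scshape Y.-J.~Choi, G.~Schumacher}: {\em Curvature of
higher direct images of sheaves of twisted holomorphic forms},
arXiv:2407.04298.

\bibitem[GS15]{GS15} {\scshape T.~Geiger, G.~Schumacher}: {\em Curvature of
higher direct image sheaves}, arXiv:1501.07070.

\bibitem[HH20]{HH20} {\scshape Z.~Hu, P.~Huang}: {\em Curvature formulas
related to a family of stable Higgs bundles}, arXiv:2012.14627.

\bibitem[It89]{It89} {\scshape M.~Itoh}: {\em Yang-Mills connections and the
index bundles}, Tsukuba J.\ Math.\ 13, 423--441 (1989).

\bibitem[KS60]{KS60} {\scshape K.~Kodaira, D.~C.~Spencer}: {\em On
deformations of complex analytic structures, III}, Ann.\ of Math.\ 71,
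43--76 (1960).

\bibitem[Ov92]{Ov92} {\scshape M.~Overhaus}: {\em Die Petersson-Weil-Metrik
auf dem Modulraum der Hermite-Einstein-B\"undel}, Dissertation, Bochum
(1992).

\bibitem[ST92]{ST92} {\scshape G.~Schumacher, M.~Toma}: {\em On the
Petersson-Weil metric for the moduli space of Hermite-Einstein bundles and
its curvature}, Math.\ Ann.\ 293, 101--107 (1992).

\bibitem[TW98]{TW98} {\scshape W.-K.~To, L.~Weng}: {\em Curvature of the
$L^2$-metric on the direct image of a family of Hermitian-Einstein vector
bundles}, Amer.\ J.\ Math.\ 120, 649--661 (1998).

\bibitem[Va22]{Va22} {\scshape D.~Varolin}: {\em
Berndtsson-Lempert-Sz\H{o}ke fields associated to proper holomorphic
families of vector bundles}, arXiv:2201.12802.

\bibitem[Wa16]{Wa16} {\scshape X.~Wang}: {\em Curvature of higher direct
image sheaves and its application on negative-curvature criterion for the
Weil-Petersson metric}, arXiv:1607.03265.

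\bibitem[We80]{We80} {\scshape R.~O.~Wells}: {\em Differential Analysis on
Complex Manifolds}, Graduate Texts in Mathematics 65, Springer (1980).

\end{thebibliography}

\end{document}
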